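\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\f}{\mathbf f}
\newcommand{\n}{\mathbf n}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\uu}{\mathbf u}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The remainder in the counting of (PEP) sets]{The remainder in the counting of purely exponentially parametrized sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corvaja, Demeio, Rapinchuk, Ren and Zannier proved that a set with a \emph{Purely Exponential Parametrization} (PEP) over a number field has $\sim cT^r$ points of logarithmic height at most $T$. We show that the remainder is always $O(T^{r-1}\log\log T)$, with an effective constant.

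The expected bound $O(T^{r-1})$ is false in every rank. It does hold in every $L^p$ mean with $p<\infty$, and it holds pointwise under a geometric condition. For totally real bases we determine the exact worst-case order, which is $T^{r-1}\log^*T$, where $\log^*$ is the iterated logarithm. The main tool is a Diophantine theorem confining very small sums of $S$-units to a number of ranges that does not depend on the exponent of approximation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A product of finitely many cyclic groups of semi-simple matrices is a very small part of a typical linear group. This was made precise in \cite{CDRRZ} by counting points of bounded height in the wider class of sets with a {\bf Purely Exponential Parametrization}. The count has strong consequences for bounded generation, but it comes with no estimate for the remainder. Its proof uses Evertse's lower bound for sums of $S$-units \cite{Ev84} at each parameter separately, and this gives no rate of convergence. Here we estimate the remainder, and show that our estimates are optimal or nearly so.

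We first fix the terminology. Throughout, $K$ is a number field, and a \emph{character} is a homomorphism $\ZZ^k\to K^*$.

\vskip2mm
\noindent{\bf Definition.} A {\bf purely exponential polynomial} is a sum $f=\sum_{\chi\in X}a_\chi\chi$, where $X$ is a finite set of characters and $a_\chi\in K^*$. Its {\bf bases} are the values of these characters on the standard basis of $\ZZ^k$. A {\bf (PEP) set} is the image $\Sigma=\f(\ZZ^k)\subset K^s$ of a vector $\f=(f_1,\dots,f_s)$ of such sums. We call $\f$ {\bf reduced} if its characters take values in one torsion-free subgroup of $K^*$ and have trivial common kernel.
\vskip2mm

Let $h$ be the logarithmic affine height and put $N(\Sigma,T)=\#\{P\in\Sigma: h(P)\le T\}$. Thus our $T$ is the $\log H$ of \cite{CDRRZ}. The main quantitative theorem of that paper \cite[Theorem 1.5]{CDRRZ} says that $N(\Sigma,T)\sim cT^r$ for some $c>0$ and some integer $r\ge0$, the {\bf rank} of $\Sigma$. We assume that $\Sigma$ is infinite, so that $r\ge1$, and write
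\[
E(T)=N(\Sigma,T)-cT^r .
\]

\begin{theo}[Main counting theorem]\label{main}
Let $\Sigma$ be a (PEP) set of rank $r$. There is a constant $C$, effectively computable from a parametrization of $\Sigma$, such that
\[
|E(T)|\le C\,T^{r-1}\log\log T\qquad(T\ge3).
\]
\end{theo}

In terms of the multiplicative height, $\Sigma$ has
\[
c(\log H)^r+O\big((\log H)^{r-1}\log\log\log H\big)
\]
points of height at most $H$. This applies in particular to $\langle\gamma_1\rangle\cdots\langle\gamma_k\rangle$ for any semi-simple $\gamma_1,\dots,\gamma_k\in\mathrm{GL}_n(K)$.

The main term counts lattice points in dilated polytopes, so one would guess that $E(T)=O(T^{r-1})$. This guess is wrong, though barely. Let $\log^*T$ be the number of times the logarithm must be applied to $T$ to obtain a number $\le1$.

\begin{theo}\label{star}
{\rm(a)} For each $r\ge1$, the set
\[
\Sigma=\Big\{\Big(\frac{3^{n_1}-1}{2^{n_1}},\,3^{n_2},\dots,3^{n_r}\Big):\n\in\ZZ^r\Big\}\subset\QQ^r
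\]
has rank $r$ and satisfies $\limsup\limits_{T\to\infty}E(T)/(T^{r-1}\log^*T)>0$.

{\rm(b)} If $\Sigma=\f(\ZZ^k)$ has rank $r$ and the bases of $\f$ are totally real, then
\[
E(T)=O(T^{r-1}\log^*T).
\]
More generally, this holds unless some component of $\f$ contains four characters whose mutual quotients have infinite order and whose absolute values at some archimedean place coincide identically.
\end{theo}

On average the guess is right for all (PEP) sets.

\begin{theo}\label{mean}
Let $\Sigma$ be a (PEP) set of rank $r$. There is a constant $C$ such that for all real $p\ge1$ and $X\ge3$,
\[
\Big(\frac1X\int_X^{2X}|E(T)|^p\,dT\Big)^{1/p}\le Cp\,X^{r-1}.
\]
\end{theo}

\begin{rema}
Taking $p$ proportional to $\lambda$, we see that the proportion of $T\in[X,2X]$ with $|E(T)|>\lambda X^{r-1}$ decays exponentially in $\lambda$. The order $X^{r-1}$ cannot be lowered, even for $p=1$. Indeed, for $\Sigma=\{(2^{n_1},\dots,2^{n_r})\}$ the function $N(\Sigma,T)$ is constant between consecutive multiples of $\log2$, while $cT^r$ grows there by $\gg T^{r-1}$.
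\end{rema}

We can also locate the obstruction to the pointwise bound. If $\f$ is reduced in $r$ variables, the height of the vector of all its characters at $\n$ extends to a piecewise linear function $\|\cdot\|$ on $\RR^r$ (see \S\ref{heights}). We call $\{\x:\|\x\|\le1\}$ the {\bf height polytope} of $\f$. A {\bf special subgroup} is a group $\ker(\chi/\chi')$, where $\chi\ne\chi'$ occur in the same component of $\f$.

\begin{theo}\label{generic}
Let $\Sigma=\f(\ZZ^r)$ with $\f$ reduced. If no facet of the height polytope is parallel to a special subgroup of rank $r-1$, then $E(T)=O(T^{r-1})$.
\end{theo}

For instance, the values of $2^{n_1}+3^{n_2}-5^{n_3}$ are counted with remainder $O(T^2)$.

A remainder larger than $T^{r-1}$ can only come from cancellation among the terms of $\f$. We control it by the following result, which may be of independent interest. Let $S$ be a finite set of places of $K$ containing the archimedean ones, let $v\in S$ and $q\ge1$, and put $U_v=\{x\in\cO_S^*:|x|_v=1\}$. For $R\ge2$, call a real number $t\ge1$ {\bf $R$-exceptional} if there are $x_1,\dots,x_q\in U_v$ with
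\begin{equation}\label{exc}
\max_jh(x_j)\le Rt,\qquad 0<|x_1+\dots+x_q|_v\le e^{-t}.
\end{equation}

\begin{theo}[Main Diophantine theorem]\label{dio}
There is an effective constant $C$, depending only on $[K:\QQ]$, $\#S$ and $q$, such that for every $R\ge2$ the $R$-exceptional numbers lie in a union of $\#S+1$ intervals of the form $[a,R^Ca]$.
\end{theo}

What matters is that the number of intervals is independent of $R$. The interval form of the Subspace Theorem, due to Evertse and Ferretti \cite{EF} (see \cite[Theorem 3.1]{Ev10}), applies to far more general inequalities. For an exponent of approximation $\asymp1/R$, however, it allows about $R^2\log R$ intervals.

\begin{rema}
The closest earlier counting results concern norms rather than heights. Everest \cite{Et} counted the non-degenerate sums of independently varying $S$-units of bounded $S$-norm, up to scaling, with a remainder one power of the logarithm below the main term. Frei, Tichy and Ziegler \cite{FTZ} deduced a count of the values of such sums. Everest and Shparlinski \cite{ESh} proved a mean value theorem and a non-effective counting formula for the norms of non-degenerate exponential polynomials in several variables.

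Several ideas below come from earlier work. The passage to reduced parametrizations and the weighting by fibers follow \cite{CDRRZ}; we make them uniform by means of \cite{ESS}. The proof of Theorem \ref{dio} follows the pattern of Faltings \cite{Fa} and Vojta \cite{Vo}: finite generation makes an auxiliary height small, and the Product Theorem supplies non-vanishing. The determinant arguments in \S\ref{cancel} are gap principles of a classical kind. Theorem \ref{star}(b) also uses Skolem's $p$-adic method, and a treatment of three terms of equal modulus as in \cite{MST}. A tower similar to the one behind Theorem \ref{star}(a) occurs for digit sums \cite{AS}.
\end{rema}

For bases not covered by Theorem \ref{star}(b), we do not know whether $\log\log T$ can be replaced by $\log^*T$; see \S\ref{open}.

\vskip3mm
\noindent{\bf Notations and Conventions}
\begin{enumerate}
\item[*] The set $S$ is taken so large that all characters have values in $\cO_S^*$.
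\item[*] Outside \S\ref{key}, implied constants may depend on $K$, $S$ and the given parametrization, and on nothing else.
\item[*] A subset of $\ZZ^k$ is \emph{thin} if it lies in $O(1)$ cosets of subgroups of rank $<k$. A thin set has $O(L^{k-1})$ points in any cube of side $L\ge1$.
\item[*] The \emph{length} $L(F)$ of an integer polynomial is the sum of the absolute values of its coefficients.
\end{enumerate}

\section{Reminders on heights}\label{heights}

Put $d_K=[K:\QQ]$. For a place $v$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\QQ$, and put $\epsilon_v=[K_v:\QQ_v]/d_K\in[1/d_K,1]$. Then $\sum_v\epsilon_v\log|x|_v=0$ for $x\in K^*$, and
\[
h(x_1,\dots,x_s)=\sum_v\epsilon_v\log\max(1,|x_1|_v,\dots,|x_s|_v).
\]
We use freely the standard bounds for the heights of sums and products \cite[\S1.5]{BG}, and Liouville's inequality $\epsilon_v\big|\log|x|_v\big|\le h(x)$ for $x\ne0$.

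Let $\f$ be reduced in $r\ge1$ variables. For a character $\chi$ of $\f$, let $\ell_{\chi,v}$ be the linear form on $\RR^r$ extending $\n\mapsto\log|\chi(\n)|_v$, and put
\begin{equation}\label{gauge}
\|\x\|=\sum_{v\in S}\epsilon_v\max\big(0,\max_\chi\ell_{\chi,v}(\x)\big).
\end{equation}
By the theorems of Kronecker and Northcott, the forms $\ell_{\chi,v}$ embed $\ZZ^r$ discretely, so they have no common real zero other than $0$. The product formula then gives $\|\x\|>0$ for $\x\ne0$ (cf.\ \cite[Proposition 3.8]{CDRRZ}). Hence $\|\x\|\asymp\max_i|x_i|$, and
\[
\|\x\|=\max_{\phi\in\Phi}\phi(\x)
\]
for a finite set $\Phi$ of non-zero linear forms. The smallest such $\Phi$ consists of the forms defining the facets of the height polytope. The function $\|\cdot\|$ need not be even. For $\n\in\ZZ^r$ we have
\begin{equation}\label{upper}
h(\f(\n))\le\|\n\|+O(1).
\end{equation}

\section{The key Diophantine estimate}\label{key}

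In this section we prove Theorem \ref{dio}. Put $m=\#S+1\ge2$. All constants here are effective and depend only on $d_K$, $m$ and $q$.

Let $F$ be a polynomial in $m$ blocks of variables, and let $d_1,\dots,d_m$ be positive integers. We say that $F$ has \emph{index $>\sigma$} at a point if all its partial derivatives of order $\mu=(\mu_1,\dots,\mu_m)$ with $\sum_i|\mu_i|/d_i\le\sigma$ vanish there. We need Evertse's explicit version of Faltings' Product Theorem \cite[\S1, Corollary]{Ev95}, of which we keep only the polynomial dependence on $\sigma$.

\begin{theo}[Faltings, Evertse]\label{product}
There is a constant $C_0$ with the following property. Let $1\le n_i\le q$, $0<\sigma\le1/2$, and $d_i/d_{i+1}\ge\sigma^{-C_0}$ for $i<m$. Let $F\neq0$ be a multihomogeneous integer polynomial of multidegree $(d_1,\dots,d_m)$ on $\PP=\PP^{n_1}\times\dots\times\PP^{n_m}$. Then each algebraic point at which $F$ has index $>\sigma$ lies on a product $Z_1\times\dots\times Z_m\ne\PP$ of varieties defined over a number field $k$, with
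\[
[k:\QQ]\prod_i\deg Z_i\le\sigma^{-C_0},\qquad d_i\,h(Z_i)\le\sigma^{-C_0}\big(d_1+\log L(F)\big).
\]
\end{theo}

Here $h(Z)$ is Faltings' projective height. It differs by $O(\deg Z)$ from the Weil height of the Chow form of $Z$; see \cite[\S4.3]{BGS}.

\begin{coro}\label{prodcor}
After $C_0$ is enlarged, the following holds for $n_i,\sigma,d_i$ as above. Let $F\ne0$ be an integer polynomial of degree $\le d_i$ in a block $\mathbf Y_i$ of $n_i$ variables, for $i=1,\dots,m$. If $F$ has index $>\sigma$ at an algebraic point $(\y_1,\dots,\y_m)$, then for some $i$ there is a non-zero $G\in\ZZ[\mathbf Y_i]$ with
\[
G(\y_i)=0,\qquad\deg G\le\sigma^{-C_0},\qquad\log L(G)\le\sigma^{-C_0}\,\frac{d_1+\log L(F)}{d_i}.
\]
\end{coro}

\begin{proof}
Homogenize $F$, which preserves the index by Euler's relation. Apply Theorem \ref{product}, and take $i$ with $Z_i\ne\PP^{n_i}$. Let $\Psi(\mathbf w_0,\dots,\mathbf w_l)$ be the primitive integral Chow form of the union $Z$ of the conjugates of $Z_i$. Its degree is $O([k:\QQ]\deg Z_i)$, and $\log L(\Psi)\le[k:\QQ](h(Z_i)+O(\deg Z_i))$.

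Substitute $\mathbf w_j=A_j\mathbf X$, where the $A_j$ are generic skew-symmetric matrices, and expand in the entries of the $A_j$. The coefficients are integer forms in $\mathbf X$ whose common zero set is $Z$. They have degree $\deg\Psi$ and logarithmic length at most $\log L(\Psi)+O(\deg\Psi)$. Dehomogenize a non-zero one, and recall that $d_1/d_i\ge1$.
\end{proof}

Now let $1\le t_1\le\dots\le t_m$ be given. We say that an integer polynomial has {\bf $i$-size $\le\Delta$} if its degree is at most $\Delta$ and the logarithm of its length is at most $\Delta t_i/t_1$. The next lemma turns $m$ approximate relations into one exact relation.

\begin{lemma}\label{core}
There is a constant $C_1\ge2$ with the following property. Let $\Delta\ge2$, $t_1\ge\Delta^{C_1}$ and $t_{i+1}\ge\Delta^{C_1}t_i$ for $i<m$. For each $i$, let $\y_i$ be a tuple of $n_i\le q$ elements of $U_v$, each of height $\le\Delta t_i$, and let $P_i\ne0$ be a polynomial of $i$-size $\le\Delta$ with
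\[
|P_i(\y_i)|_v\le e^{-t_i/2}.
\]
Then for some $i$, a non-zero polynomial of $i$-size $\le\Delta^{C_1}$ vanishes at $\y_i$.
\end{lemma}

\begin{proof}
A non-zero integer $b$ has $|b|_v\ge1/|b|$, and we may assume $t_1>2\Delta$. So no $P_i$ is constant, and $n_i\ge1$. Define $\sigma$ and $\theta$ by
\[
\sigma^{-1}=2(2q\Delta)^m(33m^2d_K\Delta)^{m-1},\qquad
\theta=\Big(\frac{\sigma}{33m^2d_K\Delta}\Big)^{m-1}.
\]
Both $\sigma^{-1}$ and $\theta^{-1}$ are at most $\Delta^{O(1)}$, and
\begin{equation}\label{balance}
(2q\sigma\Delta)^m=\theta/2,\qquad 4\sigma\Delta\le1.
\end{equation}
For a parameter $D$ put $d_i=\lceil D/t_i\rceil$ and $k_i=\lceil\sigma d_i\rceil$. Let $V_i\subset\QQ[\mathbf Y_i]$ be the space of polynomials of degree $\le d_i$, let $V=V_1\otimes\dots\otimes V_m$, and let $N_0=\dim V$. Fix $D$ so large that
\[
d_i\le2D/t_i,\qquad k_i\le2\sigma d_i,\qquad\log N_0\le D/t_1 .
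\]
Put $\Lambda=D/(\theta t_1)$. We have $\sum_id_i=O(\Lambda)$, $k_i\deg P_i\le d_i$ and $L(P_i)^{k_i}\le e^{D/t_1}$.

\vskip2mm\noindent
{\bf Step 1: monomials of nearly equal size.} Write $\y=(\y_1,\dots,\y_m)$. For a monomial $\mathbf Y^\alpha\in V$ and $w\in S$, the number $\epsilon_w\log|\y^\alpha|_w$ lies in $[-2m\Delta D,2m\Delta D]$. Cut this interval into at most $33m^2d_K\Delta/\sigma$ pieces of length $\le\sigma D/(8md_K)$. Since $\#S=m-1$, the pigeonhole principle gives a set $\mathcal A$ of at least $\theta N_0$ exponents such that
\begin{equation}\label{class}
\epsilon_w\log|\y^{\alpha-\alpha'}|_w\le\frac{\sigma D}{8md_K}\qquad(\alpha,\alpha'\in\mathcal A,\ w\in S).
\end{equation}

\vskip2mm\noindent
{\bf Step 2: the auxiliary polynomial.} Let $W_i\subset V_i$ consist of the multiples of $P_i^{k_i}$. Its codimension is the number of monomials with degree in $(d_i-k_i\deg P_i,\,d_i]$, so
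\[
\dim V_i/W_i\le k_i\Delta\binom{d_i+n_i-1}{n_i-1}\le2q\sigma\Delta\,\dim V_i .
\]
Let $W$ be the span of all the polynomials $P_i^{k_i}\mathbf Y^\alpha$ that lie in $V$, for $1\le i\le m$. Then $V/W=\bigotimes_iV_i/W_i$, so $\dim W\ge(1-\theta/2)N_0$ by \eqref{balance}.

Select a basis of $W$ from these spanning polynomials. We look for an integer combination of the basis that involves only exponents in $\mathcal A$. This imposes at most $(1-\theta)N_0$ linear equations, with integer coefficients bounded by $e^{D/t_1}$. By Siegel's lemma \cite[Lemma 2.9.1]{BG} there is a non-zero solution bounded by $(N_0e^{D/t_1})^{2/\theta}\le e^{4\Lambda}$. We obtain integer polynomials
\begin{equation}\label{aux}
F=\sum_{\alpha\in\mathcal A}c_\alpha\mathbf Y^\alpha=\sum_{i=1}^mP_i^{k_i}G_i\ne0,\qquad F,G_i\in V,\qquad L(F),L(G_i)\le e^{O(\Lambda)}.
\end{equation}

\vskip2mm\noindent
{\bf Step 3: $F$ has index $>\sigma/2$ at $\y$.} Write $F(\y+\mathbf Z)=\sum_\mu F_\mu\mathbf Z^\mu$, and suppose that $F_\mu\ne0$ for some $\mu$ with $\sum_i|\mu_i|/d_i\le\sigma/2$. Fix $\alpha_0\in\mathcal A$ and consider the non-zero $S$-integer
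\[
\xi=\y^{\mu-\alpha_0}F_\mu=\sum_{\alpha\in\mathcal A}c_\alpha\binom\alpha\mu\y^{\alpha-\alpha_0}.
\]
By \eqref{class}, $\epsilon_w\log|\xi|_w\le\sigma D/(8md_K)+O(\Lambda)$ for every $w\in S$.

At $v$ we have $|\xi|_v=|F_\mu|_v$, and we use the second expression for $F$ in \eqref{aux}. For any integer polynomial $G$, the $v$-adic absolute values of the coefficients of $G(\y+\mathbf Z)$ add up to at most $2^{\deg G}L(G)$. Write $P_i(\y_i+\mathbf Z_i)=P_i(\y_i)+Q_i(\mathbf Z_i)$ and expand its $k_i$-th power by the binomial theorem. Since $Q_i(0)=0$ and $|\mu_i|\le k_i/2$, only the terms containing $P_i(\y_i)$ to a power $\ge k_i/2$ contribute to $F_\mu$. As $k_it_i\ge\sigma D$, we get
\[
|F_\mu|_v\le\sum_i e^{-k_it_i/4}\big(2^{1+\deg P_i}L(P_i)\big)^{k_i}\,2^{\deg G_i}L(G_i)\le e^{-\sigma D/4+O(\Lambda)}.
\]
The product formula now gives
\[
0\le\sum_{w\in S}\epsilon_w\log|\xi|_w\le-\frac{\sigma D}{4d_K}+\frac{\sigma D}{8d_K}+O\Big(\frac{D}{\theta t_1}\Big).
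\]
This is false when $C_1$ is large, because $t_1\ge\Delta^{C_1}$.

\vskip2mm\noindent
{\bf Step 4: conclusion.} We have $d_i/d_{i+1}\ge\Delta^{C_1}/2$. So for large $C_1$, Corollary \ref{prodcor} applies with $\sigma/2$ in place of $\sigma$. It gives a non-zero polynomial vanishing at some $\y_i$, of degree at most $(2/\sigma)^{C_0}$ and of logarithmic length
\[
\ll(2/\sigma)^{C_0}\Lambda/d_i\le(2/\sigma)^{C_0}\,\theta^{-1}\,t_i/t_1 .
\]
Its $i$-size is at most $\Delta^{C_1}$ when $C_1$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dio}]
We find a constant $C$ for which there are no $R$-exceptional $t_1,\dots,t_m$ with $t_1\ge R^C$ and $t_{i+1}\ge R^Ct_i$. A greedy covering then places all $R$-exceptional numbers in $[1,R^C]$ and $m-1$ intervals $[a,2R^Ca]$, which proves the theorem with $C+1$.

Suppose that such $t_i$ exist, and let $\x_i=(x_{i1},\dots,x_{iq})$ satisfy \eqref{exc} with $t=t_i$. Call a subtuple of $\x_i$ \emph{$\Delta$-free} if no non-zero polynomial of $i$-size $\le\Delta$ vanishes on it. The empty subtuple is always free. Let $\varrho_i(\Delta)\in\{0,\dots,q\}$ be the largest length of a $\Delta$-free subtuple of $\x_i$. It is non-increasing in $\Delta$.

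Put $\Delta_k=R^{A^k}$ and $C=A^{mq+1}$, where $A\ge2$ is a constant chosen below. For some $k$ with $0\le k\le mq$ we have $\varrho_i(\Delta_k)=\varrho_i(\Delta_{k+1})$ for all $i$. Write $\Delta=\Delta_k$, so that $R\le\Delta$ and $\Delta^A\le R^C$. Let $\y_i$ be a $\Delta^A$-free subtuple of $\x_i$ of length $\varrho_i(\Delta)$.

Fix $i$. For each $j$ there is a non-zero $g_j(\mathbf Y,X)$ of $i$-size $\le\Delta$ with $g_j(\y_i,x_{ij})=0$. This is trivial if $x_{ij}$ is an entry of $\y_i$, and otherwise it follows from the definition of $\varrho_i(\Delta)$. Since $\y_i$ is free, $g_j$ has positive degree in $X$, and its leading coefficient $l_j(\mathbf Y)$ does not vanish at $\y_i$. Let $B_j(\mathbf Y)$ be the companion matrix of $g_j/l_j$, and put
\[
B=\sum_{j=1}^qI\otimes\dots\otimes B_j\otimes\dots\otimes I,\qquad
G(\mathbf Y,Z)=\det\big(l_1\cdots l_q\cdot(ZI-B)\big).
\]
The matrix in the determinant has order at most $\Delta^q$. Its entries are integer polynomials of degree $\le q\Delta+1$ and length $\le(q+1)e^{q\Delta t_i/t_1}$. Hence $G$ is a non-zero polynomial of $i$-size $\le\Delta^{C_2}$, for some $C_2=C_2(q)\ge1$.

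The number $z=x_{i1}+\dots+x_{iq}$ is an eigenvalue of $B(\y_i)$, so $G(\y_i,z)=0$. Since $z\ne0$, we may divide $G$ by a power of $Z$ and assume that $P_i=G(\mathbf Y,0)$ is not the zero polynomial. If $t_1\ge2\Delta^{C_2}$, then
\[
|P_i(\y_i)|_v=|G(\y_i,0)-G(\y_i,z)|_v\le L(G)\,|z|_v\le e^{-t_i/2}.
\]
Now take $A=C_1C_2$. Then $t_1\ge\Delta^A\ge2\Delta^{C_2}$, and Lemma \ref{core} applies with $\Delta^{C_2}$ in place of $\Delta$. It shows that some $\y_i$ is not $\Delta^A$-free, a contradiction.
\end{proof}

\section{Uniform facts about purely exponential polynomials}\label{uniform}

We now reduce the estimation of $E(T)$ to a count of the parameters at which the height drops. We use two results of Evertse, Schlickewei and Schmidt \cite[Theorems 1.1 and 2.1]{ESS}.

\begin{theo}[Evertse--Schlickewei--Schmidt]\label{ess}
Let $\Gamma\subset(\overline\QQ^*)^q$ be a subgroup of finite rank $\rho$.
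\begin{enumerate}
\item[(i)] For $a_1,\dots,a_q\in\overline\QQ^*$, the equation $\sum a_jx_j=1$ has at most $\exp((6q)^{3q}(\rho+1))$ solutions $\x\in\Gamma$ with no vanishing subsum.
\item[(ii)] Let $q\ge2$ and $\kappa_q=q\exp((4q)^{3q})$. The points $(x_1z_1,\dots,x_qz_q)$ with $\sum x_jz_j=1$, $\x\in\Gamma$, $\mathbf z\in(\overline\QQ^*)^q$ and $\kappa_qh(\mathbf z)\le1+h(\x)$ lie in at most $\exp((5q)^{3q}(\rho+1))$ proper linear subspaces.
\end{enumerate}
\end{theo}

\begin{lemma}\label{zeros}
Let $f=\sum_{j=1}^qa_j\chi_j$, where $q\ge1$, the $a_j$ are non-zero algebraic numbers, and the $\chi_j$ are characters of $\ZZ^k$.
\begin{enumerate}
\item[(i)] The zero set of $f$ is a union of boundedly many cosets. The subgroup underlying each of them is an intersection of one or more groups $\ker(\chi_i/\chi_j)$ with $i\ne j$.
\item[(ii)] If the $\chi_j$ are distinct and take values in a torsion-free group, then outside a thin set
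\[
h\big(a_1\chi_1(\n),\dots,a_q\chi_q(\n)\big)\le\kappa_q\,h(f(\n)).
\]
\end{enumerate}
The number of cosets in both parts is effectively bounded in terms of $q$ and $k$.
\end{lemma}

\begin{proof}
(i) At a zero of $f$, split the sum into minimal vanishing subsums. Each has at least two terms. By Theorem \ref{ess}(i) there are boundedly many possibilities for the splitting and for the ratios $\chi_i(\n)/\chi_j(\n)$ inside the subsums. Prescribing these data defines a coset on which $f$ vanishes.

(ii) The case $q=1$ is trivial, and the zeros of $f$ form a thin set by (i). Suppose that the inequality fails and $f(\n)\ne0$. Apply Theorem \ref{ess}(ii) with $x_j=a_j\chi_j(\n)$ and $z_j=1/f(\n)$; here $\x$ lies in a group of rank $\le k+1$. We find that $\x$ lies in one of boundedly many hyperplanes through the origin. Apply (i) to the equation of each of them.
\end{proof}

The cosets in Lemma \ref{zeros} are few, but their position is unknown. The next bound does not depend on it.

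\begin{prop}\label{cosets}
Let $\f$ be reduced in $r$ variables, and let $M\subset\ZZ^r$ be a coset of rank $k$. Then $N(\f(M),T)\ll T^k$ for $T\ge1$, uniformly in $M$.
\end{prop}

\begin{proof}
We use induction on $k$, the case $k=0$ being clear. Identify $M$ with $\ZZ^k$ and collect equal characters in each component of $\f|_M$. The number of terms does not grow, and the values of the characters stay in the same torsion-free group. By Lemma \ref{zeros}(ii) there is a thin set $\Theta\subset\ZZ^k$ outside which every term satisfies $h(a_\chi\chi(\n))\ll h(\f(\n))$. By induction, $\Theta$ contributes $O(T^{k-1})$ values.

If $\n,\n'\notin\Theta$ both give values of height $\le T$, then $h(\chi(\n-\n'))\ll T$ for all $\chi$. So for these $\n$, the vectors $(\log|\chi(\n)|_v)_{\chi,v}$ form a set of diameter $O(T)$ in a real subspace of dimension $\le k$. Distinct vectors are at distance $\gg1$ by Northcott's theorem, so there are $O(T^k)$ of them. Each determines $\f(\n)$, as there is no torsion.
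\end{proof}

Every (PEP) set is a finite union of images of reduced vectors \cite[Proposition 4.15]{CDRRZ}, and we recall how. Let $\omega$ be the number of roots of unity in $K$. For each class $\n_0+\omega\ZZ^k$, the map $\n\mapsto\f(\n_0+\omega\n)$ has its characters among the $\chi^\omega$, whose values lie in the torsion-free group $(\cO_S^*)^\omega$. Collect equal characters and discard zero terms. The common kernel of the remaining characters is saturated, and dividing by it gives a reduced vector.

\begin{prop}\label{reduction}
Let $\Sigma$ be a finite union of images of reduced vectors. Let $r\ge1$ be the largest number of variables that occurs, and let $\f_1,\dots,\f_l$ be the vectors with $r$ variables, with functions $\|\cdot\|_i$ as in \eqref{gauge}. There are constants $c,c'>0$ and $\kappa\ge2$ such that, with
\[
\cD_i(T)=\{\n\in\ZZ^r:\ T<\|\n\|_i\le\kappa T,\ \ h(\f_i(\n))\le T\},
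\]
we have for $T\ge1$
\[
c'\sum_i\#\cD_i(T)-O(T^{r-1})\le N(\Sigma,T)-cT^r\le\sum_i\#\cD_i(T)+O(T^{r-1}).
\]
\end{prop}

\begin{proof}
We first describe the fibers, as in \cite[Theorem 4.10]{CDRRZ}. Apply Lemma \ref{zeros}(i) to each component of $\f_i(\n)-\f_j(\n')$. It shows that $\{(\n,\n'):\f_i(\n)=\f_j(\n')\}$ is a union of $O(1)$ cosets of subgroups $M\subset\ZZ^{2r}$, taken from an explicit finite list. Let $p_1,p_2$ be the two projections to $\ZZ^r$. The cosets for which $p_1(M)$ has rank $<r$ involve only a thin set of $\n$.

Suppose that $p_1(M)$ has finite index. As $\chi$ runs over the characters of one component of $\f_i$, the $\chi\circ p_1$ remain distinct on $M$. By linear independence of characters, each of them equals $\psi\circ p_2$ on $M$ for some character $\psi$ of $\f_j$. So $(\mathbf a,0)\in M$ implies $\chi(\mathbf a)=1$ for all characters of $\f_i$, that is, $\mathbf a=0$. Hence $p_2$ is injective on $M$, so $M$ has rank $r$, and $p_1$ is injective on $M$ too. The coset is therefore the graph of an affine map.

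Let $Q$ be a common multiple of the finite indices $[\ZZ^r:p_1(M)]$ in our lists. Each of these affine maps is defined on a union of classes modulo $Q$, and two distinct affine maps on one class agree only on a thin set. Consequently, outside a thin set $\Theta_i$,
\[
\#\{(j,\n'):\ 1\le j\le l,\ \f_j(\n')=\f_i(\n)\}=\nu_i(\n),
\]
where $\nu_i$ depends only on $\n$ modulo $Q$ and $1\le\nu_i\ll1$. By Lemma \ref{zeros}(ii) we may enlarge $\Theta_i$ so that $\|\n\|_i\le\kappa\max(1,h(\f_i(\n)))$ outside it, for a constant $\kappa\ge2$.

Let $\Sigma'$ be the union of the $\f_i(\Theta_i)$ and of the images of the vectors with fewer than $r$ variables. By Proposition \ref{cosets}, $N(\Sigma',T)\ll T^{r-1}$. Give each pair $(i,\n)$ with $\n\notin\Theta_i$ the weight $1/\nu_i(\n)$. The total weight above a point of $\Sigma\setminus\Sigma'$ is $1$, and above a point of $\Sigma'$ it is at most $1$. Thus
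\[
N(\Sigma,T)=\sum_i\ \sum_{\n\notin\Theta_i,\ h(\f_i(\n))\le T}\frac1{\nu_i(\n)}+O(T^{r-1}).
\]
By \eqref{upper}, the range of the inner sum differs by $O(T^{r-1})$ points from the disjoint union of $\{\n:\|\n\|_i\le T\}$ and $\cD_i(T)$. Counting each class modulo $Q$ in the dilated height polytope, we see that the first set has weight $c_iT^r+O(T^{r-1})$. Here $c_i$ is the volume of the polytope times the mean value of $1/\nu_i$. Take $c=\sum c_i$, and let $c'$ be the smallest value of the functions $1/\nu_i$.
\end{proof}

\section{The scarcity of cancellation}\label{cancel}

Fix a reduced $\f$ in $r\ge1$ variables and discard its zero components. Let $X_i$ be the set of characters of the component $f_i$. We measure cancellation by
\[
\delta(\n)=\max_{v\in S}\ \max_i\ \log^+\frac{\max_{\chi\in X_i}|\chi(\n)|_v}{|f_i(\n)|_v}\in[0,\infty].
\]
Keeping only the places of $S$ in the definition of the height, we get
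\begin{equation}\label{lower}
h(\f(\n))\ge\|\n\|-\#S\cdot\delta(\n).
\end{equation}

A {\bf special coset} is a coset of a special subgroup; it has rank $<r$. A {\bf wall form} is a non-zero linear form $\ell_{\chi,v}-\ell_{\chi',v}$ with $v\in S$ and $\chi,\chi'$ in the same $X_i$. From now on $t$ denotes a power of $2$ with $t\ge t_0$, where $t_0$ is a sufficiently large fixed power of $2$. Put
\[
A_t=\{\n:\delta(\n)\ge3t\},\qquad A_t'=\{\n\in A_t:|\lambda(\n)|\le3t\text{ for some wall form }\lambda\}.
\]

\begin{lemma}\label{short}
In any cube of side $t$, the set $A_t$ is covered by $O(1)$ special cosets.
\end{lemma}

\begin{proof}
It is enough to treat a cube of side $\eta t$, for a small constant $\eta>0$, together with one place $v$ and one component $f_i=\sum_{j=1}^qa_j\chi_j$. Let $\n_1,\dots,\n_q$ be points of the cube satisfying
\begin{equation}\label{small}
|f_i(\n)|_v\le e^{-3t}\max_j|\chi_j(\n)|_v .
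\end{equation}
The entries of the matrix $B=(\chi_j(\n_l-\n_1))_{l,j}$ have height $O(\eta t)$. This matrix sends the vector with entries $b_j=a_j\chi_j(\n_1)$ to $(f_i(\n_l))_l$, and
\[
|f_i(\n_l)|_v\le e^{-3t+O(\eta t+1)}\max_j|b_j|_v .
\]
Cramer's rule gives $|\det B|_v\le e^{-3t+O(\eta t+1)}$. Since $h(\det B)=O(\eta t+1)$, Liouville's inequality forces $\det B=0$ when $\eta$ is small and $t_0$ is large. So the vectors $(\chi_j(\n))_j$ attached to the solutions of \eqref{small} in the cube lie in one hyperplane through the origin. Apply Lemma \ref{zeros}(i).
\end{proof}

Theorem \ref{dio} allows much larger cubes for most $t$. Call $t$ \emph{$R$-bad} if it is $R$-exceptional for some $v\in S$ and some number of terms not exceeding $\max_i(\#X_i)!$. Let $R(t)$ be the largest power $R$ of $2$ in $[2,t]$ for which $t$ is not $R$-bad. Put $R(t)=1$ if there is none.

\begin{lemma}\label{scales}
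\begin{enumerate}
\item[(i)] For $p\ge1$ we have $\sum_tR(t)^{-1/p}\ll p$.
\item[(ii)] The sequence starting at $t_0$ with $t_{j+1}=2t_jR(t_j)$ has $O(\log\log T)$ terms not exceeding $T$, for $T\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\ge2$ be a power of $2$. If $R(t)<R$, then $t<R$ or $t$ is $R$-bad. By Theorem \ref{dio},
\begin{equation}\label{cover}
\{t:R(t)<R\}\ \text{ lies in $O(1)$ intervals }[a,R^Ca].
\end{equation}
In particular, only $O(k)$ values of $t$ have $R(t)<2^k$. So the $j$-th smallest of the numbers $\log_2R(t)$ is at least $\eta j-1$, for a constant $\eta>0$. This gives (i).

For (ii), consider the terms with $R\le R(t_j)<R^2$. They lie in $O(1)$ intervals $[a,R^{2C}a]$ by \eqref{cover}, and any two of them differ by a factor of at least $R$. So there are $O(1)$ of them. Likewise $O(1)$ terms have $R(t_j)=1$. Since $R(t_j)\le T$ when $t_j\le T$, it remains to sum over $R=2^{2^k}\le T$.
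\end{proof}

\begin{lemma}\label{long}
In any cube of side $tR(t)$, the set $A_t\setminus A_t'$ is covered by $O(1)$ special cosets.
\end{lemma}

\begin{proof}
Let $\n\in A_t\setminus A_t'$. Choose $v$ and $i$ satisfying \eqref{small}, and $\chi_0\in X_i$ with $|\chi_0(\n)|_v$ maximal. Let $g$ be the sum of the terms $a_\chi\chi/\chi_0$ over those $\chi\in X_i$ with $\ell_{\chi,v}=\ell_{\chi_0,v}$. Every other $\chi\in X_i$ has $|\chi(\n)/\chi_0(\n)|_v<e^{-3t}$, because $\n\notin A_t'$. Therefore, $t_0$ being large,
\begin{equation}\label{gsmall}
|g(\n)|_v\le e^{-2t},\qquad g=\sum_{j=1}^qa_j\psi_j,
\end{equation}
where the $\psi_j$ are distinct characters with values in $U_v$. There are $O(1)$ pairs $(v,g)$, and we fix one.

If $R(t)=1$, use Lemma \ref{short}. Otherwise let $\n_1,\dots,\n_q$ be solutions of \eqref{gsmall} in a cube of side $\eta tR(t)$, with $\eta$ a small constant. Then $\det(\psi_j(\n_l-\n_1))$ is a sum of $q!$ elements of $U_v$, each of height at most $tR(t)$. By Cramer's rule its absolute value at $v$ is $O(e^{-2t})$, hence at most $e^{-t}$. As $t$ is not $R(t)$-bad, the determinant is zero. We conclude by Lemma \ref{zeros}(i) as before.
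\end{proof}

Fix $\uu\in\ZZ^r$ outside all special subgroups and outside the kernels of the wall forms and of the forms in $\Phi$. A {\bf line} will mean a coset of $\ZZ\uu$. A line meets a special coset at most once, since special subgroups are saturated.

\begin{prop}\label{lines}
\begin{enumerate}
\item[(i)] Any $tR(t)$ consecutive points of a line include $O(1)$ points of $A_t$.
\item[(ii)] Suppose that for archimedean $v$, no four characters of one component have the same form $\ell_{\chi,v}$. Then there is a constant $\eta>0$ such that any $\lfloor e^{\eta t}\rfloor$ consecutive points of a line include $O(1)$ points of $A_t$.
\end{enumerate}
\end{prop}

\begin{proof}
On a line, the condition $|\lambda(\n)|\le3t$ defines $O(t)$ consecutive points. So by Lemma \ref{short}, a whole line contains only $O(1)$ points of $A_t'$. Together with Lemma \ref{long}, this proves (i).

For (ii) it remains to treat the solutions of \eqref{gsmall}. We may assume $q\ge2$, as otherwise there are none. The numbers $\alpha_j=\psi_j(\uu)$ are distinct elements of a torsion-free group. It suffices to split the solutions on a line into $O(1)$ classes, within which distinct points are at distance $\gg e^{\eta t}$.

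\vskip2mm\noindent
{\bf Archimedean $v$.} Here $q\le3$. The complex number $z=a_2\psi_2(\n)/(a_1\psi_1(\n))$ lies on a fixed circle centered at $0$. By \eqref{gsmall}, $|1+z|=\rho+O(e^{-2t})$, where $\rho=|a_3/a_1|_v$ if $q=3$ and $\rho=0$ if $q=2$. This determines the real part of $z$ up to $O(e^{-2t})$, so $z$ lies on one of two arcs of length $O(e^{-t})$. If $\n$ and $\n+k\uu$, with $k\ne0$, give points on the same arc, then $|(\alpha_2/\alpha_1)^k-1|_v\ll e^{-t}$. Baker's theorem \cite[Theorem 3.1]{Ba} bounds the left side from below by $(2|k|)^{-O(1)}$. Hence $|k|\gg e^{\eta t}$.

\vskip2mm\noindent
{\bf Non-archimedean $v$}, above the prime $p$. Fix $Q\ge1$ with $|\alpha_j^Q-1|_v<p^{-1/(p-1)}$ for all $j$. The $v$-adic logarithms $\beta_j=\log\alpha_j^Q$ are distinct. For any $\n_0$, and for $z\in\ZZ$,
\[
g(\n_0+Qz\uu)=\sum_{l\ge0}c_lz^l,\qquad c_l=\frac1{l!}\sum_ja_j\psi_j(\n_0)\beta_j^l .
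\]
We have $|c_l|_v\ll\gamma^l$ for a constant $\gamma<1$, and $\max_{l<q}|c_l|_v\gg1$ by Vandermonde's determinant. Both bounds are uniform in $\n_0$. By the Weierstrass preparation theorem there are $O(1)$ points $z_j\in\overline{K_v}$ such that
\[
|g(\n_0+Qz\uu)|_v\gg\prod_j|z-z_j|_v\qquad(z\in\ZZ).
\]
So \eqref{gsmall} confines $z$ to $O(1)$ discs of radius $O(e^{-\eta t})$. Two distinct integers in one such disc differ by $\gg e^{\eta t}$. Since a line is the union of $Q$ such progressions, the proof is complete.
\end{proof}

\section{Proofs of the main theorems}

By Proposition \ref{reduction}, all our upper bounds reduce to bounds for the set $\cD(T)$ attached to one reduced $\f$ in $r$ variables. The first proof below also shows that the $r$ and $c$ of that proposition are those of the introduction.

Put $b=3\,\#S$. By \eqref{lower},
\begin{equation}\label{link}
\n\in\cD(T)\ \text{ and }\ \|\n\|-T\ge bt\quad\Longrightarrow\quad\n\in A_t .
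\end{equation}
There are $O(T^{r-1})$ lattice points with $0<\|\n\|-T<bt_0$, and we disregard them. Note also that $O(T^{r-1})$ lines meet the region $\|\n\|\le\kappa T$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $(t_j)$ be the sequence of Lemma \ref{scales}(ii), and fix a line. Its points with
\[
bt_j\le\|\n\|-T<bt_{j+1}
\]
lie in $O(1)$ segments, one for each $\phi\in\Phi$. Each segment has $O(t_jR(t_j))$ points, because $\phi(\uu)\ne0$. By \eqref{link} and Proposition \ref{lines}(i), only $O(1)$ of the points satisfying the displayed inequalities belong to $\cD(T)$. Only the $j$ with $t_j\le\kappa T$ matter, and there are $O(\log\log T)$ of them. Summing over the lines gives $\#\cD(T)\ll T^{r-1}\log\log T$. The effectivity of the constant is checked in \S\ref{effective}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
(a) The given parametrization $\f$ is reduced, so the rank is $r$. Define $k_1=1$ and $k_{j+1}=k_j+4^{k_j}$. For $J\ge1$ put
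\[
M=4^{k_J}-k_J,\qquad T=M\log3 .
\]
Since $k_{j+1}\le\exp\exp k_j$ and $T\le k_{J+2}$, we have $J\gg\log^*T$. For $1\le j\le J$, the integer
\[
n_1=M+k_j=4^{k_J}-\sum_{j\le i<J}4^{k_i}
\]
is a positive multiple of $4^{k_j}$. Let $n_2,\dots,n_r$ be any integers in $[0,M/3]$.

The characters of $\f$ are $(3/2)^{n_1}$, $2^{-n_1}$ and $3^{n_2},\dots,3^{n_r}$. As $3^{1/3}<3/2$, we get $\|\n\|=n_1\log3\in(T,2T]$. On the other hand,
\[
(1:\f(\n))=\big(2^{n_1}:3^{n_1}-1:2^{n_1}3^{n_2}:\dots:2^{n_1}3^{n_r}\big).
\]
All these coordinates are positive integers at most $3^{n_1}$. All are divisible by $4^{k_j}$, the second one by Euler's theorem. Hence $h(\f(\n))\le n_1\log3-k_j\log4\le T$, and $\n\in\cD(T)$.

Thus $\#\cD(T)\ge J(M/3)^{r-1}$. For large $J$, the lower bound in Proposition \ref{reduction} gives $E(T)\gg T^{r-1}\log^*T$.

(b) If the bases are totally real, two characters with the same absolute value at an archimedean place have a quotient with values $\pm1$. So it suffices to prove the general statement. Use the decomposition described before Proposition \ref{reduction}. If $\chi^\omega\ne\chi'^\omega$, then $\chi/\chi'$ has infinite order. Hence every reduced piece satisfies the hypothesis of Proposition \ref{lines}(ii).

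Repeat the proof of Theorem \ref{main} with that proposition, taking for $t_{j+1}$ the largest power of $2$ not exceeding $e^{\eta t_j}$. For large $t_0$, this sequence passes $\kappa T$ after $O(\log^*T)$ steps.
\end{proof}

For the two remaining proofs, let $D_t(T)$ be the number of $\n\in\cD(T)$ with $bt\le\|\n\|-T<2bt$. It vanishes unless $t\ll T$, and
\[
\#\cD(T)=\sum_tD_t(T)+O(T^{r-1}).
\]

\begin{proof}[Proof of Theorem \ref{mean}]
Let $X\le T\le2X$. As in the proof of Theorem \ref{main}, each line contributes $O(1)$ to $D_t(T)$, so $D_t(T)\ll X^{r-1}$. A given $\n$ is counted by $D_t(T)$ only for $T$ in an interval of length $bt$. By \eqref{link} and Proposition \ref{lines}(i),
\[
\frac1X\int_X^{2X}D_t(T)\,dT\le\frac{bt}X\,\#\{\n\in A_t:\|\n\|\le2\kappa X\}\ll X^{r-1}\Big(\frac tX+\frac1{R(t)}\Big).
\]
Combining the two bounds, we get, uniformly in $p$,
\[
\Big(\frac1X\int_X^{2X}D_t(T)^p\,dT\Big)^{1/p}\ll X^{r-1}\Big((t/X)^{1/p}+R(t)^{-1/p}\Big).
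\]
Sum over the powers of two $t\ll X$, using Minkowski's inequality. The first terms form a geometric series with sum $O(p)$, and the second have sum $O(p)$ by Lemma \ref{scales}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $\Phi$ consist of the forms defining the facets. The hypothesis says that no $\phi\in\Phi$ vanishes on a special subgroup of rank $r-1$. If $r=1$, this means that there are no special subgroups, and then $A_t$ is empty by Lemma \ref{short}.

Let $r\ge2$ and $t\ll T$. Each point counted by $D_t(T)$ lies in $A_t$ and in one of the slabs
\[
\Pi=\{\x:\ \|\x\|\le\kappa T,\ \ 0\le\phi(\x)-T\le2bt\},\qquad\phi\in\Phi .
\]
Put $L=\min(tR(t),T)$, so that $L\gg t$, and cover $\Pi$ by $O((T/L)^{r-1})$ cubes of side $L$. In one such cube, a special coset has $O(tL^{r-2})$ points of $\Pi$: either its rank is at most $r-2$, or $\phi$ is non-constant on it. By Lemma \ref{long},
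\[
\#\big(\Pi\cap(A_t\setminus A_t')\big)\ll\frac{tT^{r-1}}L\le T^{r-1}\Big(\frac1{R(t)}+\frac tT\Big).
\]

For a wall form $\lambda$, the set $\Pi\cap\{|\lambda|\le3t\}$ is covered by $O((T/t)^{r-2})$ cubes of side $t$. This is clear if $\lambda$ and $\phi$ are linearly independent. If they are proportional, the set is empty unless $t\gg T$, and then $O(1)$ cubes suffice. By Lemma \ref{short} each cube contains $O(t^{r-1})$ points of $A_t$, so $\#(\Pi\cap A_t')\ll tT^{r-2}$.

Altogether $D_t(T)\ll T^{r-1}(1/R(t)+t/T)$. By Lemma \ref{scales}(i), the sum over $t\ll T$ is $O(T^{r-1})$.
\end{proof}

\section{Remarks on effectivity}\label{effective}

The constant in Theorem \ref{main} is built from three kinds of data.
\begin{enumerate}
\item The constants of Theorems \ref{dio} and \ref{ess}, which are effective.
\item Quantities computed directly from the parametrization and from $K$: the reduced pieces, the heights of their bases and coefficients, the modulus $Q$ in Proposition \ref{reduction}, the least positive height in $K^*$, and the constants in $\|\x\|\asymp\max_i|x_i|$.
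\item The vector $\uu$, and lower bounds for $|\lambda(\uu)|$ and $|\phi(\uu)|$. Here we may take for $\Phi$ all the non-zero forms obtained by choosing one term in each maximum in \eqref{gauge}. At integer vectors, these forms and the wall forms are logarithms of explicit positive algebraic numbers. Such values can be tested for vanishing and bounded from below.
\end{enumerate}
The positions of the exceptional cosets and of the exceptional intervals never enter, only their number. This completes the proof of Theorem \ref{main}.

There is no conflict with \cite[\S8]{CDRRZ}, where it is shown that an effective bound for the number of non-degenerate parameters with a large drop in height would make the $S$-unit equation effective. We only cover those parameters by boundedly many cosets of lower rank. Proposition \ref{cosets} then bounds the contribution of each coset, wherever it lies.

\section{An open question}\label{open}

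Theorems \ref{main} and \ref{star} place the worst-case order of $|E(T)|/T^{r-1}$, over all (PEP) sets, between $\log^*T$ and $\log\log T$.

\vskip2mm
\noindent{\bf Question.} Does $E(T)=O(T^{r-1}\log^*T)$ hold for every (PEP) set of rank $r$?
\vskip2mm

The only missing case is Proposition \ref{lines}(ii) for four or more terms of equal modulus at an archimedean place. By the proof of Lemma \ref{long}, it would follow from a bound
\[
|x_1+\dots+x_q|_v\ge\big(2+\max_jh(x_j)\big)^{-C}
\]
for non-zero sums of elements of $U_v$. For $q=2$ this is Baker's theorem. For general $q$ we do not know how to prove it.

\end{document}
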